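\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\mathbf c}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\dm}{\,d\mathfrak m}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\begin{frontmatter}
\title{Bubble towers and separated solutions for critical competitive systems with sublinear coupling in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a critical system of $m$ competing equations in dimension $N\ge5$, where the coupling is sublinear. The domain has any number of small holes, of arbitrary shapes and unrelated sizes. We construct nonnegative solutions with a tower of bubbles of prescribed height at each hole. One hole is enough, no symmetry is assumed, and the smallness required of the holes is uniform as the couplings tend to $-\infty$. For separated solutions, which have one bubble per hole, it is uniform over all nonpositive couplings; for two components this range is optimal. For fixed couplings, equal heights and holes of the same order, we find the concentration rates, the exact order of the remainder and, in the separated case, the asymptotic shape of the dead cores. The proof treats the holes, the boundary and the competition as a single nonnegative measure and uses the Leray--Schauder degree.
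\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec1}

When several species compete in a perforated domain, each hole can trap concentrating bubbles, and one would like to know which arrangements of bubbles occur. We study this question for the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i=\mu_iu_i^{2^*-1}+\displaystyle\sum_{l\ne i}\beta_{il}\,u_i^{\frac{2^*}2-1}u_l^{\frac{2^*}2},\quad u_i\ge0&\text{in }\Omega_\eps,\\
u_i=0&\text{on }\partial\Omega_\eps,
\end{cases}\qquad i=1,\dots,m,
\end{equation}
where $N\ge5$, $2^*=2N/(N-2)$, $m\ge2$, $\mu_i>0$, $\beta_{il}=\beta_{li}$, and
\[
\Omega_\eps=\Omega\setminus\bigcup_{h=1}^\kappa(a_h+\eps_hK_h),\qquad |\eps|:=\max_h\eps_h .
\]
Here $\Omega\subset\R^N$ is a smooth bounded domain, $\kappa\ge1$, and the points $a_h\in\Omega$ are distinct. Each $K_h$ is the closure of a nonempty smooth bounded open set and has connected complement. A solution is fully nontrivial if no component vanishes identically.

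For one equation, a small hole produces a positive solution \cite{Co}, and so does nontrivial $\mathbb Z_2$-homology \cite{BC}. Sign-changing towers of bubbles at a small hole were found in \cite{MP,GMP}. For \eqref{sys} with $N=3,4$, Pistoia and Soave \cite{PS} placed different components, or synchronized groups of them, at different holes. For $N=4$, Pistoia, Soave and Tavares \cite{PST} showed that one hole can carry a tower whose consecutive bubbles belong to different components. They work in a symmetric domain, indicate how the symmetry could be removed, and explain why their method requires $N\le4$. Variational multiplicity results under symmetry assumptions are due to Clapp and Faya \cite{CF}.

If $N\ge5$, the exponent $\frac{2^*}2-1$ is less than one, so the system cannot be linearized where a component vanishes. Moreover, components do vanish on open sets, called dead cores \cite{TVY}. Guo and Zhang \cite{GZ} handled this by an exterior minimization in a problem of Brezis--Nirenberg type. Ceresa Dussel, Medina and Pistoia \cite{CMP} used a constrained minimization to construct entire solutions under weak competition. The result closest to ours is that of Gao, Guo and Zhang \cite[Theorem 1.1]{GGZ}. For two components, two round holes with radii of order $\eps$, and each fixed $\beta<0$, they construct a separated solution, in which each component is a single bubble at its own hole. Their remainder is $O(\eps^{N/4-\theta})$ for every $\theta>0$, and each component vanishes in a ball of radius $c\eps^{1/(N-2)}$ around the other hole.

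To state our results, let
\[
U_{\delta,\xi}(x)=C_N\Bigl(\frac{\delta}{\delta^2+|x-\xi|^2}\Bigr)^{\frac{N-2}2},\qquad C_N=(N(N-2))^{\frac{N-2}4},
\]
and let $P_\eps U_{\delta,\xi}\in H_0^1(\Omega_\eps)$ solve $-\Delta P_\eps U_{\delta,\xi}=U_{\delta,\xi}^{2^*-1}$. Let $H(\cdot,z)$ be harmonic in $\Omega$ with boundary values $|\cdot-z|^{2-N}$, and put $\mathcal G(x,z)=|x-z|^{2-N}-H(x,z)$. The Newtonian capacity is normalized by $\capa(\overline{B_R})=R^{N-2}$.

Choose heights $k_1,\dots,k_\kappa\ge0$ and label the bubbles by
\[
\A=\{(h,j):1\le h\le\kappa,\ 1\le j\le k_h\},
\]
where $(h,1)$ is the widest bubble at the hole $h$. Two labels are \emph{neighbours}, written $\alpha\sim\gamma$, if they are $(h,j)$ and $(h,j\pm1)$, or $(h,1)$ and $(h',1)$ with $h\neq h'$. A \emph{pattern} is a surjective map $\iota:\A\to\{1,\dots,m\}$ which takes different values on neighbours. It assigns each bubble to a component.

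\begin{Thm}\label{thm1}
Let $N\ge5$. Fix $\Omega$, $a_h$, $K_h$, $\mu_i$, a pattern $\iota$ and a number $\beta_0>0$. If all $k_h\le1$, then $\beta_0=0$ is also allowed. There are $\eps_0,\theta>0$ such that, for all $\eps_1,\dots,\eps_\kappa\in(0,\eps_0)$ and all $\beta_{il}\in(-\infty,-\beta_0]$, problem \eqref{sys} has a fully nontrivial solution
\[
u_i=\mu_i^{-\frac{N-2}4}\sum_{\iota(\alpha)=i}P_\eps U_{\delta_\alpha,\xi_\alpha}+\Phi_i,\qquad i=1,\dots,m,
\]
with the following properties.
\begin{enumerate}
\item[(i)] If $k_h\ge1$ and we set $\delta_{h,0}=1$, $\delta_{h,k_h+1}=\eps_h$, then $\delta_{h,j+1}\le\eps_h^\theta\delta_{h,j}$ for $0\le j\le k_h$.
\item[(ii)] As $|\eps|\to0$, we have $|\xi_{h,j}-a_h|/\delta_{h,j}\to0$ and $\|\Phi_i\|_{H_0^1}\to0$, uniformly in the $\beta_{il}$.
\item[(iii)] If $\beta_0>0$ and $(h,j)\in\A$, then all components except $u_{\iota(h,j)}$ vanish on the annulus $|\eps|^{\theta/7}\le|x-a_h|/\delta_{h,j}\le|\eps|^{-\theta/7}$.
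\end{enumerate}
\end{Thm}

In particular, consider a single hole and any $m\ge2$. There are patterns of every height $k\ge m$. Hence the number of fully nontrivial solutions with non-proportional components tends to infinity as the hole shrinks, uniformly for $\beta_{il}\le-\beta_0<0$.

\begin{Thm}\label{thm2}
Let the $\beta_{il}<0$ be fixed, and let $\eps_h=\eps$ and $k_h=k\ge1$ for all $h$. For a given $h$ write $i_j=\iota(h,j)$ and $t_j=\delta_{h,j+1}/\delta_{h,j}$. For the solutions constructed in Theorem~\ref{thm1}, the ratio of any two of the $k+1$ quantities
\begin{equation}\label{balance}
\frac{H(a_h,a_h)\,\delta_{h,1}^{N-2}}{\mu_{i_1}^{(N-2)/2}},\qquad
\frac{2N}{N-2}\,\frac{|\beta_{i_ji_{j+1}}|\,t_j^{N/2}\log\frac1{t_j}}{(\mu_{i_j}\mu_{i_{j+1}})^{N/4}}\ \ (1\le j<k),\qquad
\frac{\capa(K_h)}{\mu_{i_k}^{(N-2)/2}}\Bigl(\frac{\eps}{\delta_{h,k}}\Bigr)^{N-2}
\end{equation}
tends to $1$ as $\eps\to0$. This determines constants $d_{h,j}>0$ such that
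\[
\delta_{h,j}=(d_{h,j}+o(1))\,E^{\frac1{N-2}}\Bigl(\frac E{|\log\eps|}\Bigr)^{\frac{2(j-1)}N},\qquad
E:=\Bigl(\eps|\log\eps|^{\frac{2(k-1)}N}\Bigr)^{\frac{N(N-2)}{2N+2(k-1)(N-2)}} .
\]
Moreover, $\sum_i\|\Phi_i\|_{H_0^1}$ is bounded above and below by positive multiples of $\eps^{N/4}$ if $k=1$, and of $(E/|\log\eps|)^{1/2}$ if $k\ge2$.
\end{Thm}

For $k=1$ we number the holes so that $\iota(i,1)=i$. Then $\delta_{i,1}=(d_i+o(1))\sqrt\eps$, where $d_i^{2(N-2)}=\capa(K_i)/H(a_i,a_i)$.

\begin{Thm}\label{thm3}
Let $k=1$ in Theorem~\ref{thm2} and let $i\ne l$. In a fixed ball around $a_i$, the zero set of $u_l$, extended by zero to the hole, lies between two balls centred at $a_i$ with radii $(R_{il}\pm o(1))\eps^{1/(N-2)}$. Here
\[
R_{il}=R_N\Bigl(N(N-2)\,|\beta_{il}|\,\mu_l^{\frac{N-4}4}\mu_i^{-\frac N4}\,d_i^{\frac N2}d_l^{-\frac{N-4}2}\,\mathcal G(a_i,a_l)^{-\frac{N-4}{N-2}}\Bigr)^{\frac1{N-2}},
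\]
and $\overline{B_{R_N}}$ is the zero set of the unique nonnegative solution of
\begin{equation}\label{W}
\Delta W=|y|^{-N}W^{\frac2{N-2}},\qquad W=0\text{ near }0,\qquad W\to1\text{ at infinity}.
\end{equation}
\end{Thm}

\begin{Prop}\label{prop4}
If $m=2$ and $\beta_{12}>0$, every fully nontrivial solution of \eqref{sys} satisfies $\Lambda^{-1}u_1\le u_2\le\Lambda u_1$, where $\Lambda$ depends only on $N,\mu_1,\mu_2,\beta_{12}$. Hence no separated family exists.
\end{Prop}

The case $m=\kappa=2$, $k=1$, $K_h=\overline{B_{r_h}}$ contains \cite[Theorem 1.1]{GGZ} and sharpens it in three ways. The threshold $\eps_0$ serves the whole range $\beta\le0$, which cannot be enlarged. The remainder has exact order $\eps^{N/4}$. The dead core is determined asymptotically.

For $k\ge2$ we obtain the towers of \cite{PST} in all dimensions $N\ge5$. Putting $N=4$ formally in Theorem~\ref{thm2} gives the rates found there. For $N\ge5$, however, the dead cores enter at leading order: computing the interaction with unperturbed bubbles would give the coefficient $N$ in \eqref{balance}, instead of $2N/(N-2)$.

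We do not treat two towers whose widest bubbles belong to the same component, and we compute rates only in the setting of Theorem~\ref{thm2}. Nor do we settle the conjecture of \cite{PST} on non-synchronized solutions in arbitrary domains with nontrivial homology.

The proof has four steps. First, each bubble receives its own unknown; dead cores later allow us to add up the unknowns of one component. Second, a barrier argument shows that a bubble cannot be eroded by its competitors before it becomes comparable to them, however strong the coupling. Third, we collect the effects of the holes, the boundary and the competitors in one nonnegative measure, and express the Lagrange multipliers through this measure. Finally, we apply the Leray--Schauder degree to the parameters and the corrections together, so the correction need not be unique. The tower ansatz comes from \cite{PST,GMP}, and the use of dead cores to switch off the coupling near a bubble comes from \cite{GZ,GGZ}. A degree argument which deforms a competitive system to an uncoupled one appears, in a different setting, in \cite{CS}.

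Section~\ref{sec2} sets up the projected problem, and Section~\ref{sec3} collects some elementary tools. The outer and inner estimates are proved in Sections~\ref{sec4} and~\ref{sec5} and combined in Section~\ref{sec6}. Theorem~\ref{thm1} is proved in Section~\ref{sec7}, Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{sec8}, and Proposition~\ref{prop4} in the appendix.

\section{The rescaled problem}\label{sec2}

From now on
\[
n:=N-2,\qquad q:=\frac2n<1,\qquad r:=1+q,\qquad p:=q+r=2^*-1,\qquad U:=U_{1,0}.
\]
Until the end of Section~\ref{sec7}, the constants $C,c>0$ depend only on the data fixed in Theorem~\ref{thm1}, and not on $\eps$ or the $\beta_{il}$. We always take $|\eps|$ small. The symbol $o(1)$ refers to $|\eps|\to0$ and is uniform in the $\beta_{il}$ and in the solutions considered.

We write $G\lambda$ for the Newtonian potential of a function or measure $\lambda$; its kernel is $c_N|x|^{-n}$, with $c_N=1/(n|\Sp^{N-1}|)$. We write $G_\eps f$ for the solution of $-\Delta z=f$ in $H^1_0(\Omega_\eps)$, extended by zero. Fix $\rho_0$ such that the balls $B_{2\rho_0}(a_h)$ are disjoint and lie in $\Omega$.

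\subsection{One equation for each bubble}
For $\alpha\sim\gamma$, with $i=\iota(\alpha)$ and $l=\iota(\gamma)$, put
\begin{equation}\label{b}
b_{\alpha\gamma}:=|\beta_{il}|\,\mu_i^{n/2}(\mu_i\mu_l)^{-N/4},\qquad\text{so that }b_{\alpha\gamma}\le Cb_{\gamma\alpha}.
\end{equation}
We look for nonnegative functions $v_\alpha\in H_0^1(\Omega_\eps)$ such that
\begin{equation}\label{aux}
-\Delta v_\alpha=v_\alpha^p-\nu_\alpha,\qquad \nu_\alpha:=\sum_{\gamma\sim\alpha}b_{\alpha\gamma}(v_\gamma)_+^r(v_\alpha)_+^q .
\end{equation}
Suppose in addition that $v_\alpha v_\gamma\equiv0$ whenever $\alpha\neq\gamma$ are not neighbours. Then at each point the nonzero $v_\alpha$ are pairwise neighbours, so they belong to different components. Consequently
\begin{equation}\label{sum}
u_i:=\mu_i^{-n/4}\sum_{\iota(\alpha)=i}v_\alpha
\end{equation}
solves \eqref{sys}.

\subsection{The parameters}
Let $\bar k=\max_hk_h$ and $\theta=3^{-\bar k}/(\bar k+1)$. For each $h$ with $k_h\ge1$ set $\delta_{h,0}=1$, $\delta_{h,k_h+1}=\eps_h$ and
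\[
s_{h,j}:=\log(\delta_{h,j}/\delta_{h,j+1})\quad(0\le j\le k_h),\qquad\text{so that }\sum_js_{h,j}=|\log\eps_h| .
\]
For $\alpha=(h,j)$ let $\xi_\alpha=a_h+\delta_\alpha\tau_\alpha$ and $U_\alpha=U_{\delta_\alpha,\xi_\alpha}$. In the coordinates $(\log\delta_\alpha,\tau_\alpha)$, the conditions
\[
s_{h,j}>\theta|\log\eps_h|,\qquad|\tau_\alpha|<\tfrac1{10}
\]
define a bounded open convex set $\mathcal P\subset\R^{(N+1)|\A|}$.

We call $(h,j+1)$, if it exists, the \emph{inner} neighbour of $\alpha=(h,j)$. Its other neighbours are \emph{outer}. With $D:=\max_h\delta_{h,1}$, put
\[
\varrho_\alpha:=\frac{|x-a_h|}{\delta_\alpha},\quad s_\alpha^-:=s_{h,j},\quad s_\alpha^+:=s_{h,j-1},\quad t_\alpha^-:=e^{-s_\alpha^-},\quad
t_\alpha^+:=\begin{cases}e^{-s_\alpha^+},&j\ge2,\\ \delta_\alpha D,&j=1.\end{cases}
\]
On $\overline{\mathcal P}$ we have $t_\alpha^\pm\le e^{-s_\alpha^\pm}$ and $t_\alpha:=\max\{t_\alpha^-,t_\alpha^+\}\le|\eps|^\theta$.

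\subsection{The projected problem}
We identify $\R^N\cup\{\infty\}$ with $\Sp^N$ through
\[
Y(y)=(Y_0,\dots,Y_N)=\Bigl(\frac{|y|^2-1}{|y|^2+1},\frac{2y}{|y|^2+1}\Bigr).
\]
The measure $d\mathfrak m=U^{p+1}dy$ is a multiple of the standard measure of $\Sp^N$, and $\|\cdot\|_s$ denotes the norm of $L^s(\mathfrak m)$. Fix a smooth radial function $\chi\not\equiv0$ with $0\le\chi\le1$, supported in $\{\frac12\le|y|\le2\}$.

The unknowns are $w_\alpha\in C(\Sp^N)$ and $\bc_\alpha=(\bc_{\alpha,0},\bc_\alpha')\in\R\times\R^N$. With $y_\alpha=(x-\xi_\alpha)/\delta_\alpha$, set
\[
v_\alpha:=U_\alpha\,\bigl(1+w_\alpha(y_\alpha)\bigr),\qquad f_\alpha:=(v_\alpha)_+^p+U_\alpha^p\,(\chi\,\bc_\alpha\cdot Y)(y_\alpha).
\]
For $\sigma\in[-1,1]$ we consider the problem
\begin{equation}\label{proj}
v_\alpha=\begin{cases}G_\eps(f_\alpha-\sigma\nu_\alpha),&\sigma\ge0,\\ (1+\sigma)G_\eps f_\alpha-\sigma Gf_\alpha,&\sigma\le0,\end{cases}
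\qquad\int\chi w_\alpha Y\dm=0,\qquad\alpha\in\A .
\end{equation}
As $\sigma$ decreases from $1$ to $-1$, first the coupling and then the boundary is removed.

Let $\eta\le2^{-p}$ be the constant of Lemma~\ref{inner} below. Let $\mathcal O\subset C(\Sp^N)\times\R^{N+1}$ be the bounded open set of pairs $(w,\bc)$ with
\[
-2<w<1,\qquad w>-\tfrac12\ \text{ on }\{\tfrac15\le|y|\le4\},\qquad\|w\|_{2^*}<\eta,\qquad|\bc|<\eta .
\]
\begin{Def}
A solution of \eqref{proj} is \emph{admissible} if its parameters lie in $\overline{\mathcal P}$ and $(w_\alpha,\bc_\alpha)\in\overline{\mathcal O}$ for all $\alpha$.
\end{Def}

\begin{Thm}\label{thm2.2}
Under the assumptions of Theorem~\ref{thm1}, problem \eqref{proj} with $\sigma=1$ has an admissible solution with $\bc_\alpha=0$ and $\tau_\alpha=o(1)$ for all $\alpha$.
\end{Thm}

\section{Preliminaries}\label{sec3}

Put $\K f:=U^{-1}G(U^pf)$. This is an integral operator with respect to $\mathfrak m$, with the symmetric kernel
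\[
\K(y,y')=\frac{c_N|y-y'|^{-n}}{U(y)U(y')}=\text{const}\cdot|Y(y)-Y(y')|^{-n},
\]
and $\K1=1$. For a measure $\hat\lambda$ on $\Sp^N$ we write $\K\hat\lambda=\int\K(\cdot,y')\,d\hat\lambda(y')$.

Let $p_0:=1+2/N$. The functions $\K(\cdot,y')$ are bounded in $L^s$ for every $s<N/n$, and both $p_0$ and $N/(N-1)$ are less than $N/n$. Hence $\K$ is compact on $L^{p_0}$ and on $C(\Sp^N)$, and
\begin{equation}\label{K}
\|\K\hat\lambda\|_{p_0}\le C|\hat\lambda|(\Sp^N),\qquad\|\K f\|_\infty\le C\|f\|_N .
\end{equation}
We use the nondegeneracy of the bubble \cite{Rey,BE}: the solutions $\psi\in D^{1,2}(\R^N)$ of $-\Delta\psi=pU^{p-1}\psi$ are the linear combinations of $UY_0,\dots,UY_N$. A solution $w\in L^{p_0}$ of $w=p\K w$ is bounded, by iteration. So the kernel of $I-p\K$ is spanned by the $Y_j$.

By symmetry, the matrix $(\int\chi Y_iY_j\dm)$ is diagonal. Its diagonal entries are positive numbers $g_0$ and $g_1=\dots=g_N$.

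\begin{Lem}\label{lin}
The operator
\[
\mathcal L(w,\bc):=\Bigl(w-p\K w-\K(\chi\,\bc\cdot Y),\ \int\chi wY\dm\Bigr)
\]
is invertible on $L^{p_0}\times\R^{N+1}$ and on $C(\Sp^N)\times\R^{N+1}$.
\end{Lem}
\begin{proof}
It is a compact perturbation of the identity, so it suffices to prove injectivity. Let $\mathcal L(w,\bc)=0$. Integrating the first component against $Y_j$ gives $g_j\bc_j=0$. Then $w$ is a combination of the $Y_j$, and the second component forces $w=0$.
\end{proof}

The next lemma is the classical dead-core criterion; compare \cite[Proposition 3.1]{TVY}.

\begin{Lem}\label{dead}
Let $0\le v\le M$ and $\Delta v\ge bv^q$ in $B_\rho(x_0)$. If $b\rho^2\ge C(N)M^{1-q}$, then $v(x_0)=0$.
\end{Lem}
\begin{proof}
Let $\varsigma=2/(1-q)$ and $C(N)=\varsigma(\varsigma+n)$. The function $\bar v=M(|x-x_0|/\rho)^\varsigma$ satisfies $\Delta\bar v\le b\bar v^q$. Thus $v-\bar v$ is subharmonic where it is positive, and so $v\le\bar v$.
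\end{proof}

\begin{Lem}\label{rep}
An admissible solution satisfies $f_\alpha\ge0$, $0\le v_\alpha\le2U_\alpha$, and $v_\alpha\ge U_\alpha/2$ for $\frac13\le\varrho_\alpha\le3$. Moreover,
\[
v_\alpha=Gf_\alpha-G\lambda_\alpha\quad\text{in }\R^N,
\]
where $\lambda_\alpha$ is the sum of $\sigma_+\nu_\alpha\,dx$ and a nonnegative measure carried by $\R^N\setminus\Omega_\eps$. If $\sigma\ge0$, then $v_\alpha\in C^2(\Omega_\eps)$ and the latter measure is $|\nabla v_\alpha|\,dS$ on $\partial\Omega_\eps$.
\end{Lem}
\begin{proof}
The upper bound and the bound on the annulus follow from the definition of $\mathcal O$. Also $f_\alpha\ge0$, because $|\bc_\alpha|\le2^{-p}$ and $w_\alpha\ge-\frac12$ on the support of $\chi$. Since $\nu_\alpha=0$ where $v_\alpha<0$, the maximum principle gives $v_\alpha\ge0$. The regularity follows from Schauder estimates.

If $g$ is bounded and $z=G_\eps g\ge0$, Green's formula gives $-\Delta z=g\mathbf 1_{\Omega_\eps}-|\nabla z|\,dS$ in $\R^N$. For $\sigma\ge0$ we apply this to $v_\alpha$. For $\sigma<0$ we apply it to $z=G_\eps f_\alpha$ and find $\lambda_\alpha=(1+\sigma)(f_\alpha\mathbf 1_{\R^N\setminus\Omega_\eps}dx+|\nabla z|\,dS)$.
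\end{proof}

We define the inner, outer and total \emph{losses} of the bubble $\alpha$ by
\[
\Theta_\alpha^-:=\int_{\{\varrho_\alpha\le1\}}U_\alpha\,d\lambda_\alpha,\qquad
\Theta_\alpha^+:=\int_{\{\varrho_\alpha>1\}}U_\alpha\,d\lambda_\alpha,\qquad\Theta_\alpha:=\Theta_\alpha^-+\Theta_\alpha^+ .
\]
Let $\hat\lambda_\alpha$ be the image of $U_\alpha\lambda_\alpha$ under $x\mapsto Y(y_\alpha)$. It has mass $\Theta_\alpha$, and $\K\hat\lambda_\alpha(y_\alpha)=G\lambda_\alpha(x)/U_\alpha(x)$. Therefore $(w_\alpha,\bc_\alpha,\hat\lambda_\alpha)$ solves
\begin{equation}\label{sph}
1+w=\K\bigl((1+w)^p+\chi\,\bc\cdot Y\bigr)-\K\hat\lambda,\qquad\int\chi wY\dm=0 .
\end{equation}

\section{The outer problem}\label{sec4}

We first study the region between a bubble and its neighbours. In the next lemma $v$ stands for a bubble of unit size, and the $v_l$ for the tails of its competitors, which become comparable to $v$ at $|y|=\sqrt t$. No restriction is placed on the numbers $b_l\ge0$ or on their ratios.

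\begin{Lem}\label{front}
For every $M\ge1$ there are $L,t_0>0$, depending only on $N$ and $M$, with the following property. Let $0<t<t_0$, $J\le M$ and $b_1,\dots,b_J\ge0$. Let $v,v_1,\dots,v_J$ be nonnegative $C^2$ functions on $\{M\sqrt t\le|y|\le3\}$ with
\[
\Delta v\le M\sum_lb_lv_l^rv^q,\qquad\Delta v_l\ge b_lv^rv_l^q-v_l^p,\qquad v_l\le Mt^{n/2}|y|^{-n},
\]
and suppose that $v\ge1/M$ for $1\le|y|\le3$. Then, for $L\sqrt t\le|y|\le2$,
\[
v(y)\ge1/L,\qquad\text{and}\qquad v_l(y)=0\ \text{ if }\ b_l|y|^n\ge Lt^{\frac{n-2}2}.
\]
\end{Lem}
\begin{proof}
\emph{Step 1: a local criterion.} Suppose that $v\ge c_0>0$ on a ball $B_{|y|/4}(y)$ contained in the annulus. On this ball
\[
v_l^p\le Ct^{N/2}|y|^{-N}v_l^q\le Ct^{\frac{n-2}2}|y|^{-n}v_l^q .
\]
So if $b_l|y|^n\ge C(c_0)t^{(n-2)/2}$, then $\Delta v_l\ge\frac12c_0^rb_lv_l^q$ there. Since $(t^{n/2}|y|^{-n})^{1-q}=t^{(n-2)/2}|y|^{2-n}$, Lemma~\ref{dead} gives $v_l(y)=0$, after enlarging $C(c_0)$. It therefore suffices to prove the lower bound for $v$.

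\emph{Step 2: the choice of a radius.} Call $l$ \emph{strong} if $b_lt\ge4^{2r}$, and in that case put
\[
\omega_l:=(b_lt)^{-\frac1{2r}}\le\tfrac14 .
\]
By Step 1, a strong $v_l$ vanishes for $\frac32\le|y|\le2$ when $t$ is small. Let $L_1\ge2M$ be a large number; the constants below do not depend on it. For strong $l$, let $R_l$ be the least radius $\ge L_1\sqrt t$ such that $v_l=0$ on $\{R_l\le|y|\le2\}$. Set
\[
R:=\max\Bigl\{L_1\sqrt t,\ \max_{l\text{ strong}}\frac{R_l}{1+\omega_l}\Bigr\}\le\frac32,\qquad A:=t^{n/2}R^{-n}\le L_1^{-n}.
\]
Note that $A^q=t/R^2$.

Let $l$ be strong and put $R'=R(1+\omega_l)$. Then $v_l=0$ on $\{R'\le|y|\le2\}$. On $\{R/2\le|y|\le R'\}$ we have $v_l\le CA$ and $-\Delta v_l\le CA^p\le CAR^{-2}$. Comparison with $CA\,[(R'/|y|)^n-|y|^2/R'^2]$ gives
\begin{equation}\label{layer}
v_l\le CA\omega_l\qquad\text{on the layer }S_l:=\{R\le|y|\le R(1+\omega_l)\}.
\end{equation}

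\emph{Step 3: a subsolution.} Let $z_0:=M^{-1}(1-(R/|y|)^n)$, and consider a point of $\{R\le|y|\le2\}$ where $v\le z_0$. Let $l$ be strong. Outside $S_l$ its term in the inequality for $v$ is zero. On $S_l$ we have $v\le n\omega_l$, so \eqref{layer} gives
\[
b_lv_l^rv^q\le CA^rb_l\omega_l^{2r-1}=CAR^{-2}\omega_l^{-1}.
\]
If $l$ is not strong, then $b_lv_l^rv^q\le Ct^{-1}t^{N/2}|y|^{-N}=CAR^n|y|^{-N}$. Hence, at such a point,
\[
\Delta v\le F(|y|):=CAR^{-2}\Bigl(\sum_{l\text{ strong}}\omega_l^{-1}\mathbf 1_{S_l}+(R/|y|)^N\Bigr),\qquad\text{and}\quad\int_R^\infty\rho F(\rho)\,d\rho\le CA .
\]
The Green potential of $F$ in the exterior of $B_R$ is
\[
z_1(y)=\frac1n\int_R^\infty\frac{\rho^{n+1}}{\max\{|y|,\rho\}^n}\Bigl(1-\frac{R^n}{\min\{|y|,\rho\}^n}\Bigr)F(\rho)\,d\rho\le CA\Bigl(1-\frac{R^n}{|y|^n}\Bigr).
\]
For large $L_1$ this gives $0\le z_1\le z_0/2$. The function $v-(z_0-z_1)$ is nonnegative for $|y|=R$ and $|y|=2$, and it is superharmonic where it is negative. Therefore
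\begin{equation}\label{low}
v\ge z_0/2\qquad\text{for }R\le|y|\le2 .
\end{equation}

\emph{Step 4: $R=L_1\sqrt t$.} Otherwise $R_l=R(1+\omega_l)>L_1\sqrt t$ for some strong $l$. Consider the shell
\[
R(1+\omega_l/2)\le|y|\le R(1+3\omega_l/2),
\]
which lies in $B_2$. On it, $v\ge c\omega_l$ by \eqref{low}, and $v_l\le CA\omega_l$ by \eqref{layer}. As $b_l\ge1/t$ is large, the term $v_l^p$ can be absorbed, and $\Delta v_l\ge cb_l\omega_l^rv_l^q$ on the shell. Moreover,
\[
b_l\omega_l^r(R\omega_l)^2=\frac{R^2}t\,\omega_l^{1-q}\ge L_1^2\,(A\omega_l)^{1-q}.
\]
For large $L_1$, Lemma~\ref{dead} on balls of radius $R\omega_l/4$ shows that $v_l=0$ in a neighbourhood of the sphere $|y|=R_l$. This contradicts the definition of $R_l$.

Thus $R=L_1\sqrt t$, and \eqref{low} gives $v\ge c$ for $2L_1\sqrt t\le|y|\le2$.
\end{proof}

\section{The inner problem}\label{sec5}

We now analyse \eqref{sph} for an arbitrary nonnegative measure.

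\begin{Lem}\label{inner}
There is $\eta\in(0,2^{-p}]$ with the following property. Let $(w,\bc,\hat\lambda)$ solve \eqref{sph}, where $|w|\le1$, $\|w\|_{2^*}\le\eta$, $|\bc|\le\eta$, and $\hat\lambda\ge0$ has mass $\Theta$. Then
\begin{gather}
\hat\lambda(B)\le C\rho^n\quad\text{for every ball $B\subset\Sp^N$ of radius $\rho$},\label{mass}\\
\|w\|_{p_0}+|\bc|\le C\Theta,\qquad|w+\K\hat\lambda|\le C\Theta^{p_0/N},\label{est}\\
g_j\bc_j=\int Y_j\,d\hat\lambda+O(\Theta^{p_0}),\qquad j=0,\dots,N.\label{mult}
\end{gather}
\end{Lem}
\begin{proof}
The equation gives $\K\hat\lambda\le C$, while $\K\hat\lambda\ge c\rho^{-n}\hat\lambda(B)$ on $B$. This proves \eqref{mass}; in particular $\Theta\le C$.

Let $Q=(1+w)^p-1-pw$. Since $|w|\le1$ and $p_0\le2$, we have $|Q|\le Cw^2\le C|w|^{p_0}$. Equation \eqref{sph} reads $\mathcal L(w,\bc)=(\K Q-\K\hat\lambda,0)$. By Lemma~\ref{lin} and \eqref{K},
\[
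\|w\|_{p_0}+|\bc|\le C\|w\|_{p_0}^{p_0}+C\Theta\le C\eta^{p_0-1}\|w\|_{p_0}+C\Theta .
\]
For small $\eta$ this is the first estimate in \eqref{est}. The second follows from \eqref{K}:
\[
|w+\K\hat\lambda|\le C\|w\|_N+C|\bc|\le C\|w\|_{p_0}^{p_0/N}+C\Theta .
\]
Finally, we integrate the equation against $Y_j$ and use $p\K Y_j=Y_j$. This gives $g_j\bc_j=\int Y_j\,d\hat\lambda-\int QY_j\dm$, and \eqref{mult} follows.
\end{proof}

\section{Matching the inner and outer estimates}\label{sec6}

In this section we fix an admissible solution and a label $\alpha=(h,j)$. We drop the index $\alpha$ from $\varrho$, $s^\pm$, $t^\pm$, $t$, $\tau$, $\bc$, $\Theta^\pm$ and $\Theta$.

\subsection{A priori estimates}

\begin{Lem}\label{middle}
Let $\sigma>0$. There is a constant $L$ such that, on $\mathcal N:=\{L\sqrt t\le\varrho\le1/(L\sqrt t)\}$, we have $v_\alpha>0$ and
\begin{gather}
v_\gamma=0\quad\text{wherever}\quad\sigma b_{\gamma\alpha}\min\{\varrho,\varrho^{-1}\}^n\ge Lt^{\frac{n-2}2}\qquad(\gamma\sim\alpha),\label{kill}\\
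\sigma U_\alpha\nu_\alpha\le Ct^n(\varrho^n+\varrho^{-n})|x-a_h|^{-N}.\label{dens}
\end{gather}
If the outer neighbours vanish for $\varrho\le3$, these statements hold on the side $\varrho\le1$ with $t^-$ in place of $t$. If the inner neighbour is absent or vanishes for $\varrho\ge\frac13$, they hold on the side $\varrho\ge1$ with $t^+$ in place of $t$.
\end{Lem}
\begin{proof}
Rescale all functions by $v\mapsto\delta_\alpha^{n/2}v(a_h+\delta_\alpha y)$, so that $|y|=\varrho$. For a fixed large $M$, the annulus $\{M\sqrt{t^-}\le\varrho\le1/(M\sqrt{t^+})\}$ corresponds to a subset of $\Omega_\eps\cap B_{\rho_0}(a_h)$. The multiplier terms of the neighbours vanish on it. Since $v_\gamma\le2U_\gamma$, on this annulus the rescaled inner neighbour is at most $C(t^-)^{n/2}|y|^{-n}$, and the rescaled outer neighbours are at most $C(t^+)^{n/2}$.

By Lemma~\ref{rep} and \eqref{b}, Lemma~\ref{front} applies to $v_\alpha$ and its neighbours, with $b_l=\sigma b_{\gamma\alpha}$. The Kelvin transform $v\mapsto|y|^{-n}v(y/|y|^2)$ preserves the differential inequalities, whose right-hand sides are homogeneous of degree $p$. It also exchanges the two types of bounds for the neighbours. So Lemma~\ref{front} applies on the side $\varrho\ge1$ as well. This proves that $v_\alpha>0$ and gives \eqref{kill}.

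Where $v_\gamma\ne0$ we therefore have $\sigma b_{\alpha\gamma}\le Ct^{(n-2)/2}(\varrho^n+\varrho^{-n})$. In addition, $U_\alpha v_\alpha^qv_\gamma^r\le C(U_\alpha U_\gamma)^r\le Ct^{N/2}|x-a_h|^{-N}$. This gives \eqref{dens}. For the one-sided statements we omit the vanishing neighbours when applying Lemma~\ref{front}.
\end{proof}

\begin{Prop}\label{apriori}
For every $\sigma\in[-1,1]$ we have $\Theta\le Ct^{n/2}$ and
\begin{equation}\label{pt}
v_\alpha=(1+o(1))U_\alpha-G\lambda_\alpha\quad\text{uniformly in }\R^N .
\end{equation}
Moreover, $\|w_\alpha\|_{2^*}+|\bc|=o(1)$, and $(w_\alpha,\bc)$ lies in the open set $\mathcal O$.
\end{Prop}
\begin{proof}
If $\sigma\le0$, then $\lambda_\alpha$ vanishes on $\mathcal N$. If $\sigma>0$, then $\mathcal N$ contributes at most $Ct^{n/2}$ to $\Theta$, by \eqref{dens}. The complement of $\mathcal N$ is mapped into two balls of radius $C\sqrt t$ in $\Sp^N$, so it contributes at most $Ct^{n/2}$, by \eqref{mass}.

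Now \eqref{est} gives \eqref{pt}, the bound $w_\alpha\le o(1)$, and $\|w_\alpha\|_{2^*}+|\bc|=o(1)$. In a fixed neighbourhood of $\{\frac15\le|y|\le4\}$, the measure $\hat\lambda_\alpha$ has density $O(t^n)$, by \eqref{dens}. Hence $\K\hat\lambda_\alpha=o(1)$ and $w_\alpha=o(1)$ on that set. Since also $w_\alpha\ge-1$, all the inequalities defining $\mathcal O$ are strict.
\end{proof}

\subsection{Dead-core formation}
For the rest of this section, $\sigma=1$.

\begin{Lem}\label{beyond}
Suppose that a neighbour $v_\gamma$ vanishes on $\{\varrho=1\}$. If $\gamma$ is outer, then $v_\gamma=0$ for $\varrho\le1$. If $\gamma$ is inner, then $v_\gamma=0$ for $\varrho\ge1$.
\end{Lem}
\begin{proof}
Let $\mathcal D$ be the open part of $\Omega_\eps$ in question. Then $v_\gamma\in H_0^1(\mathcal D)$ and $-\Delta v_\gamma\le v_\gamma^p$ in $\mathcal D$. Also $\|v_\gamma\|_{L^{2^*}(\mathcal D)}\le2\|U_\gamma\|_{L^{2^*}(\mathcal D)}=o(1)$. Testing with $v_\gamma$ and using Sobolev's inequality gives $v_\gamma=0$ in $\mathcal D$.
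\end{proof}

\begin{Lem}\label{supp}
Let $\beta_0>0$. The inner neighbour of $\alpha$ vanishes for $\varrho\ge C(t^-)^{\frac{n-2}{2n}}$, and the outer neighbours vanish for $\varrho\le c(t^+)^{-\frac{n-2}{2n}}$. Moreover, $v_\gamma v_{\gamma'}\equiv0$ whenever $\gamma\ne\gamma'$ are not neighbours.
\end{Lem}
\begin{proof}
Since $b_{\gamma\alpha}\ge c$, all neighbours vanish for $\frac13\le\varrho\le3$, by \eqref{kill}. By Lemma~\ref{beyond}, the one-sided versions of \eqref{kill} apply, and they give the first assertion.

In particular, $v_{h,j}$ vanishes outside $B_{\delta_{h,j-1}}(a_h)$ if $j\ge2$, and inside $B_{\delta_{h,j+1}}(a_h)$ if $j<k_h$. Also $v_{h',1}$ vanishes in $B_{\delta_{h,1}}(a_h)$ for $h'\ne h$. These three facts give the second assertion.
\end{proof}

\subsection{Estimates for the multipliers}

\begin{Lem}\label{loss}
Under the assumptions of Theorem~\ref{thm1},
\begin{gather}
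ce^{-ns^\pm}\le\Theta^\pm\le Ce^{-ns^\pm/2}+o(\Theta),\label{crude}\\
g_0\bc_0=\Theta^+-\frac{1-|\tau|^2}{1+|\tau|^2}\,\Theta^-+o(\Theta),\qquad
g_1\bc'=-\frac{2\tau}{1+|\tau|^2}\,\Theta^-+o(\Theta).\label{red}
\end{gather}
\end{Lem}
\begin{proof}
The function $v_\alpha$ vanishes on a ball of radius $c\delta_\alpha e^{-s^-}$ contained in $\{\varrho\le Ce^{-s^-}\}$. If $j=k_h$, this is a ball inside the hole; otherwise it is given by Lemma~\ref{supp}. Likewise $v_\alpha=0$ for $\varrho\ge Ce^{s^+}$, because $\Omega$ is bounded if $j=1$, and by Lemma~\ref{supp} otherwise.

By \eqref{pt}, we thus obtain balls $B^\pm\subset\Sp^N$ of radii $ce^{-s^\pm}$ on which $\K\hat\lambda_\alpha\ge\frac12$. On $B^\pm$, the part of $\hat\lambda_\alpha$ counted in $\Theta^\mp$ has potential $O(\Theta)=o(1)$. The mean of $\K(\cdot,y')$ over $B^\pm$ is at most $Ce^{ns^\pm}$ for every $y'$. Averaging over $B^\pm$ gives the lower bounds in \eqref{crude}.

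We next prove the upper bounds, together with
\begin{equation}\label{conc}
\int_{\{R^{-1}\le\varrho\le R\}}U_\alpha\,d\lambda_\alpha=o(\Theta)\qquad\text{for every fixed }R .
\end{equation}
If $\beta_0>0$, the integral vanishes by Lemma~\ref{supp}. The one-sided versions of \eqref{dens} and the bound \eqref{mass} give $\Theta^\pm\le C(t^\pm)^{n/2}$, as in the proof of Proposition~\ref{apriori}.

If $\beta_0=0$, then $j=k_h=1$ and all neighbours are outer. The lower bound just proved gives
\[
(t^+)^n=D^n\delta_\alpha^n=o(\Theta).
\]
On the side $\varrho\ge1$, Lemma~\ref{middle} holds with $t^+$. Hence $\Theta^+\le C(t^+)^{n/2}$, and $\{1\le\varrho\le R\}$ contributes at most $C_R(t^+)^n$. On the side $\varrho\le1$, a neighbour with $b_{\gamma\alpha}\ge L(t^+)^{(n-2)/2}$ vanishes, by \eqref{kill} and Lemma~\ref{beyond}. Any other neighbour contributes at most $Cb_{\gamma\alpha}(t^+)^{N/2}\le C(t^+)^n$ to $\Theta^-$. The hole contributes at most $C(t^-)^n$, by \eqref{mass}. So \eqref{crude} and \eqref{conc} hold in both cases.

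By \eqref{conc}, up to a mass $o(\Theta)$, the measure $\hat\lambda_\alpha$ concentrates the mass $\Theta^+$ at $Y(\infty)=(1,0)$ and the mass $\Theta^-$ at $Y(-\tau)$. Now \eqref{red} follows from \eqref{mult}.
\end{proof}

\section{Finite-dimensional reduction}\label{sec7}

We compare the multipliers with the affine map $\Psi=(\Psi_\alpha)$ on $\mathcal P$ given by
\[
\Psi_\alpha:=\Bigl(\frac{s_\alpha^--s_\alpha^+}{|\log\eps_h|},\ -\tau_\alpha\Bigr),\qquad\alpha=(h,j).
\]
Its only zero is given by $s_{h,j}=|\log\eps_h|/(k_h+1)$ and $\tau_\alpha=0$. This point lies in $\mathcal P$, so $\deg(\Psi,\mathcal P,0)=\pm1$.

\begin{Lem}\label{bdry}
Let $\vartheta\in[0,1]$. Suppose that an admissible solution with $\sigma=1$ satisfies
\[
(1-\vartheta)\bc_\alpha+\vartheta\Psi_\alpha=0\qquad\text{for all }\alpha .
\]
Then $\tau_\alpha=o(1)$ for all $\alpha$, and the parameters lie in the open set $\mathcal P$.
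\end{Lem}
\begin{proof}
We may assume $\vartheta<1$. Put $\Lambda=\vartheta/(1-\vartheta)\ge0$ and drop the index $\alpha$. Then $\bc'=\Lambda\tau$ and $|\bc_0|\le\Lambda$. By \eqref{red},
\[
\Bigl(g_1\Lambda+\frac{2\Theta^-}{1+|\tau|^2}\Bigr)\tau=o(\Theta),\qquad\Theta^+\le g_0\Lambda+\Theta^-+o(\Theta).
\]
The second relation gives $\Theta\le C(\Lambda+\Theta^-)$. Since $\Theta>0$, the first then gives $\tau=o(1)$.

If $s^-\ge3s^+$, then \eqref{crude} gives $\Theta^-=o(\Theta)$. So $\bc_0$ and the first entry of $\Psi_\alpha$ are both positive, which is impossible. If $s^+\ge3s^-$, both are negative, which is also impossible. Thus the ratio of two consecutive numbers $s_{h,j}$ lies strictly between $\frac13$ and $3$. Their sum is $|\log\eps_h|$, so each of them exceeds $3^{-k_h}|\log\eps_h|/(k_h+1)\ge\theta|\log\eps_h|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2.2}}]
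Fix a small $\eps$ and the $\beta_{il}$, and let $\mathcal U=\mathcal P\times\mathcal O^\A$. Define a map $F_{\vartheta,\sigma}$ on $\overline{\mathcal U}$ with three components for each $\alpha$:
\begin{itemize}
\item the vector $(1-\vartheta)\bc_\alpha+\vartheta\Psi_\alpha$;
\item the difference of the two sides of the first equation in \eqref{proj}, divided by $U_\alpha$ and viewed as a function of $y_\alpha\in\Sp^N$;
\item the vector $\int\chi w_\alpha Y\dm$.
\end{itemize}
The operator $G_\eps$ maps bounded sets of $L^\infty$ to equi-Lipschitz functions supported in $\overline\Omega$, and $\K$ is compact on $C(\Sp^N)$. Hence $F_{\vartheta,\sigma}$ is a homotopy of compact perturbations of the identity, and the Leray--Schauder degree applies.

Move $(\vartheta,\sigma)$ from $(0,1)$ to $(1,1)$, and then to $(1,-1)$, along segments. By Proposition~\ref{apriori}, no zero has $(w_\alpha,\bc_\alpha)\in\partial\mathcal O$. No zero has its parameters on $\partial\mathcal P$ either: on the first segment this is Lemma~\ref{bdry}, and on the second a zero satisfies $\Psi=0$. So the degree is constant along the path.

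The map $F_{1,-1}$ is the product of $\Psi$ and $|\A|$ copies of
\[
(w,\bc)\longmapsto\Bigl(1+w-\K\bigl((1+w)_+^p+\chi\,\bc\cdot Y\bigr),\ \int\chi wY\dm\Bigr).
\]
A zero of this map in $\overline{\mathcal O}$ satisfies $w\ge-1$, so it is $(0,0)$, by \eqref{est} with $\hat\lambda=0$. The derivative at $(0,0)$ is the invertible operator $\mathcal L$. Hence the degree is $\pm1$, and $F_{0,1}$ has a zero. At this zero $\bc_\alpha=0$, and $\tau_\alpha=o(1)$ by Lemma~\ref{bdry}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm1}}]
The functions $v_\alpha$ of Theorem~\ref{thm2.2} solve \eqref{aux}. If $\beta_0=0$, any two labels are neighbours. If $\beta_0>0$, Lemma~\ref{supp} applies. In both cases \eqref{sum} solves \eqref{sys}, and it is fully nontrivial because $\iota$ is surjective. Property (i) is the definition of $\mathcal P$.

Let $S=\int_{\R^N}U^{p+1}$. Since $\|w_\alpha\|_{2^*}=o(1)$ and $\nu_\alpha\ge0$,
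\[
\int|\nabla v_\alpha|^2\le\int v_\alpha^{p+1}=S+o(1),\qquad\int\nabla v_\alpha\cdot\nabla P_\eps U_\alpha=\int v_\alpha U_\alpha^p=S+o(1).
\]
Also $\int|\nabla P_\eps U_\alpha|^2\le S$. Thus $\|v_\alpha-P_\eps U_\alpha\|_{H_0^1}=o(1)$, which gives (ii).

Finally, $\frac n7<\frac{n-2}2$ and $t_\alpha\le|\eps|^\theta$. So Lemma~\ref{middle} shows that, on the annulus in (iii), $v_\alpha$ is positive and its neighbours vanish. The remaining functions vanish there by Lemma~\ref{supp}.
\end{proof}

\section{Asymptotic estimates}\label{sec8}

We now work under the assumptions of Theorem~\ref{thm2}. Constants may depend on the $\beta_{il}$, and $a\asymp b$ means $cb\le a\le Cb$. Put $\Gamma:=C_N^2/c_N$. Since $\bc_\alpha=0$ and $\tau_\alpha=o(1)$, \eqref{red} gives
\begin{equation}\label{equal}
\Theta_\alpha^+=(1+o(1))\Theta_\alpha^- .
\end{equation}
Let $\lambda_\alpha^-$ and $\lambda_\alpha^+$ be the restrictions of $\lambda_\alpha$ to $\{\varrho_\alpha\le1\}$ and $\{\varrho_\alpha>1\}$. Each has potential $O(\Theta_\alpha)U_\alpha$ well inside the opposite side. So \eqref{pt} gives
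\begin{equation}\label{side}
v_\alpha=(1+o(1))U_\alpha-G\lambda_\alpha^-\ \ \text{for }\varrho_\alpha\le\tfrac12,\qquad
v_\alpha=(1+o(1))U_\alpha-G\lambda_\alpha^+\ \ \text{for }\varrho_\alpha\ge2 .
\end{equation}
Below, $\rho=|x-a_h|$. We use Newton's formula: the mean of $|x-x'|^{-n}$ over the sphere $|x'-a_h|=\rho'$ is $\max\{\rho,\rho'\}^{-n}$.

\begin{Lem}\label{neck}
Let $\alpha=(h,j)$, $\gamma=(h,j+1)$ and $t=\delta_\gamma/\delta_\alpha$. Then $\Theta_\alpha^-/b_{\alpha\gamma}$ and $\Theta_\gamma^+/b_{\gamma\alpha}$ are both equal to
\[
(1+o(1))\,\frac{2N}n\,\Gamma\,t^{N/2}\log\frac1t .
\]
\end{Lem}
\begin{proof}
Put $\rho_-=\delta_\alpha t^{N/(2n)}$ and $\rho_+=\delta_\gamma t^{-N/(2n)}$. Then $\delta_\gamma\ll\rho_-\ll\rho_+\ll\delta_\alpha$ and $\rho_+/\rho_-=t^{-2/n}$. By Lemma~\ref{supp}, $v_\alpha=0$ for $\rho\le c\rho_-$ and $v_\gamma=0$ for $\rho\ge C\rho_+$. Hence $\lambda_\alpha^-$ and $\lambda_\gamma^+$ are carried by the annulus $c\rho_-\le\rho\le C\rho_+$, and their densities satisfy
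\begin{equation}\label{nd}
b_{\alpha\gamma}v_\gamma^rv_\alpha^q\le C\delta_\alpha^{-n/2}\rho_-^n\rho^{-N},\qquad
b_{\gamma\alpha}v_\alpha^rv_\gamma^q\le C\delta_\gamma^{n/2}\rho_+^{-n}\rho^{-2}.
\end{equation}
By Newton's formula and \eqref{side}, on this annulus
\begin{equation}\label{np}
\Bigl|\frac{v_\alpha}{U_\alpha}-1\Bigr|\le o(1)+C\frac{\rho_-^n}{\rho^n}\log\Bigl(2+\frac\rho{\rho_-}\Bigr),\qquad
\Bigl|\frac{v_\gamma}{U_\gamma}-1\Bigr|\le o(1)+C\frac{\rho^n}{\rho_+^n}\log\Bigl(2+\frac{\rho_+}\rho\Bigr).
\end{equation}
There we also have $(U_\alpha U_\gamma)^r=(1+o(1))C_N^{2r}t^{N/2}\rho^{-N}$.

Let $\ell=\log(1/t)$. Both errors in \eqref{np} are $o(1)$ for $\ell\rho_-\le\rho\le\rho_+/\ell$, and the rest of the annulus contributes $O(t^{N/2}\log\ell)$ to the losses. So both quantities equal $(1+o(1))C_N^{2r}|\Sp^{N-1}|t^{N/2}\log(\rho_+/\rho_-)$. It remains to note that $C_N^{2r}|\Sp^{N-1}|=N\Gamma$.
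\end{proof}

\begin{Lem}\label{ends}
For every $h$ we have $\delta_{h,1}\asymp D$ and
\[
\Theta_{h,k}^-=(1+o(1))\,\Gamma\capa(K_h)(\eps/\delta_{h,k})^n,\qquad\Theta_{h,1}^+=(1+o(1))\,\Gamma H(a_h,a_h)\delta_{h,1}^n .
\]
\end{Lem}
\begin{proof}
Let $\alpha=(h,k)$. By Lemma~\ref{supp}, $\lambda_\alpha^-$ is carried by the hole. By \eqref{side}, $G\lambda_\alpha^-=(1+o(1))C_N\delta_\alpha^{-n/2}$ on the hole. Integrate this against the equilibrium measure of the hole, which has potential $1$ there and mass $\eps^n\capa(K_h)/c_N$. We obtain the mass of $\lambda_\alpha^-$, and the first formula follows.

Now let $\alpha=(h,1)$. Let $\mathcal H$ be harmonic in $\Omega$ and equal to $U_\alpha$ on $\R^N\setminus\Omega$. As in Lemma~\ref{rep}, $\mathcal H=G\mathfrak e$ for a measure $\mathfrak e\ge0$ carried by $\R^N\setminus\Omega$. By the maximum principle, $\mathcal H=(1+o(1))C_N\delta_\alpha^{n/2}H(\cdot,a_h)$ in $\Omega$. Outside $\Omega$, \eqref{pt} gives $G\lambda_\alpha=(1+o(1))U_\alpha$. Since $\int U_\alpha^p=C_N\delta_\alpha^{n/2}/c_N$, we get
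\[
\int\mathcal H\,d\lambda_\alpha=\int G\lambda_\alpha\,d\mathfrak e=(1+o(1))\int\mathcal HU_\alpha^p=(1+o(1))\,\Gamma H(a_h,a_h)\delta_\alpha^n .
\]
Moreover, $\int\mathcal H\,d\lambda_\alpha^-\le C\delta_\alpha^n\Theta_\alpha^-=o(\delta_\alpha^n)$. The function $U_\alpha-\mathcal H$ vanishes on $\partial\Omega$, and $v_\alpha$ vanishes near the other holes. Hence
\[
0\le\int(U_\alpha-\mathcal H)\,d\lambda_\alpha^+\le C\sum_{h'\ne h}\int_\Omega(U_\alpha U_{h',1})^r\le CD^N\log\frac1D .
\]
Therefore
\begin{equation}\label{top}
E_h:=\Theta_{h,1}^+=(1+o(1))\,\Gamma H(a_h,a_h)\delta_{h,1}^n+o(D^n).
\end{equation}

By \eqref{equal} and Lemma~\ref{neck}, all the losses in the tower $h$ are comparable to $E_h$. Multiplying the ratios of consecutive scales, we obtain
\begin{equation}\label{prod}
\frac\eps{\delta_{h,1}}\asymp\varphi(E_h),\qquad\varphi(e):=e^{1/n}\Bigl(\frac e{\log(1/e)}\Bigr)^{\frac{2(k-1)}N}.
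\end{equation}
For an index $h$ with $\delta_{h,1}=D$, \eqref{top} gives $E_h\asymp D^n$, so $\eps/D\asymp\varphi(D^n)$. For every $h$ it follows that $\varphi(E_h)\ge c\varphi(D^n)$, and hence $E_h\ge cD^n$. Now \eqref{top} yields $\delta_{h,1}\ge cD$ and the second formula.
\end{proof}

\begin{Lem}\label{trunk}
Let $\alpha=(h,1)$ and $\gamma=(h',1)$ with $h\ne h'$, and put $\rho_*=D^{2/n}$. In $\Omega$, the density of $\lambda_\gamma^+$ is at most
\begin{equation}\label{td}
CD^{\frac N2+1}|x-a_{h'}|^{-2}\sum_{h''\ne h'}|x-a_{h''}|^{-N}\mathbf 1_{\{|x-a_{h''}|\ge c\rho_*\}} .
\end{equation}
In $B_{\rho_0}(a_h)$ we have
\begin{equation}\label{tp}
v_\gamma(x)=C_N\delta_\gamma^{n/2}\Bigl[\mathcal G(x,a_{h'})+o(1)+O\Bigl(\frac{\rho_*^n}{\rho^n}\log\Bigl(2+\frac\rho{\rho_*}\Bigr)\Bigr)\Bigr].
\end{equation}
Moreover, $v_\alpha=(1+o(1))U_\alpha$ for $\rho\asymp\rho_*$.
\end{Lem}
\begin{proof}
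By Lemmas~\ref{supp} and~\ref{ends}, $v_\gamma=0$ in $B_{c\rho_*}(a_{h''})$ for every $h''\ne h'$. Together with the bounds of the functions by their bubbles, this gives \eqref{td}.

Next we use $v_\gamma(x)=c_N\int_\Omega\mathcal G(x,z)\,(v_\gamma^p\,dz-d\lambda_\gamma)$ for $x\in B_{\rho_0}(a_h)$. We have $\int|v_\gamma^p-U_\gamma^p|=o(\delta_\gamma^{n/2})$ by dominated convergence, and $v_\gamma^p\le C\delta_\gamma^{(N+2)/2}$ away from $a_{h'}$. So $v_\gamma^p$ produces the main term of \eqref{tp}. The measure $\lambda_\gamma^-$ sits near $a_{h'}$ and has mass $O(\Theta_\gamma\delta_\gamma^{n/2})=o(\delta_\gamma^{n/2})$. By Newton's formula, the potential of \eqref{td} is at most
\[
CD^{n/2}\rho_*^n\Bigl(\rho^{-n}\log\Bigl(2+\frac\rho{\rho_*}\Bigr)+\log\frac1D\Bigr).
\]
This proves \eqref{tp}.

Finally, $G\lambda_\alpha^+=O(D^{n/2})$ in $B_{\rho_0}(a_h)$. For the part of $\lambda_\alpha^+$ inside $\Omega$, this follows from \eqref{td} with $h$ and $h'$ exchanged. The potential of the part on $\partial\Omega$ is harmonic in $\Omega$ and at most $CU_\alpha\le CD^{n/2}$ on $\partial\Omega$. For $\rho\asymp\rho_*$ we have $\varrho_\alpha\to\infty$ and $U_\alpha\asymp D^{n/2}\rho_*^{-n}$. So the last assertion follows from \eqref{side}.
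\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2}}]
Multiply the losses of each bubble $\alpha$ by $\mu_{\iota(\alpha)}^{-n/2}/\Gamma$. By \eqref{b}, \eqref{equal} and Lemmas~\ref{neck} and~\ref{ends}, the quantities \eqref{balance} are asymptotically equal. By \eqref{prod}, $D^n\asymp E$. Hence $\log(1/t_j)/|\log\eps|$ has a positive limit. Together with the identity $\delta_{h,1}t_1\cdots t_{k-1}(\eps/\delta_{h,k})=\eps$, this yields the stated rates. In particular, $t_j^{N/2}\asymp E/|\log\eps|$.

For the remainder, write
\[
v_\alpha-P_\eps U_\alpha=G_\eps(v_\alpha^p-U_\alpha^p)-G_\eps\nu_\alpha .
\]
Let $p_1=2N/(N+2)$, and recall that $\|G_\eps f\|_{H_0^1}\le C\|f\|_{L^{p_1}}$. Since $N\ge5$, we have $p_0\le p_1$ and $(N-2)(N+2)^2>N^3$. So \eqref{est} and $\Theta_\alpha\asymp D^n$ give
\begin{equation}\label{nl}
\|v_\alpha^p-U_\alpha^p\|_{L^{p_1}}\le C\|w_\alpha\|_{p_1}\le C\Theta_\alpha^{p_0/p_1}=o(D^{N/2}).
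\end{equation}
The function \eqref{td} has $L^{p_1}$ norm $O(D^{N/2})$. The two densities in \eqref{nd} have $L^{p_1}$ norms $O(t^{N/4})$. If $k=1$, then $D^{N/2}\asymp\eps^{N/4}$. If $k\ge2$, then $D^{N/2}=o(t_j^{N/4})$. This proves the upper bounds.

For the lower bounds, let $\Lambda$ be a fixed large number. Suppose $k\ge2$. By \eqref{np}, $\nu_\alpha\ge c\delta_\alpha^{-n/2}\rho_-^{-2}$ on the annulus $\Lambda\rho_-\le\rho\le2\Lambda\rho_-$. Take a bump function $\zeta\ge0$ of unit height in this annulus, with $\|\nabla\zeta\|_{L^2}\asymp\rho_-^{n/2}$. Then
\[
\int\nu_\alpha\zeta\ge c\,t^{N/4}\|\nabla\zeta\|_{L^2}.
\]
If $k=1$, Lemma~\ref{trunk} gives in the same way $\int\nu_\gamma\zeta\ge cD^{N/2}\|\nabla\zeta\|_{L^2}$, for a bump function in $\Lambda\rho_*\le\rho\le2\Lambda\rho_*$. All the functions $\nu_\alpha$ are nonnegative, so no cancellation occurs within a component. Testing the corresponding $\Phi_i$ with $\zeta$ and using \eqref{nl} gives the lower bounds.
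\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm3}}]
Let $\alpha=(i,1)$ and $\gamma=(l,1)$. Define
\[
V:=C_N\delta_\gamma^{n/2}\mathcal G(a_i,a_l),\qquad\hat\rho^{\,n}:=b_{\gamma\alpha}C_N^r\delta_\alpha^{N/2}V^{q-1},\qquad W_\eps(y):=\frac{v_\gamma(a_i+\hat\rho y)}V .
\]
Then $\hat\rho\asymp\rho_*$, and the functions $W_\eps$ are uniformly bounded on $\{|y|\le\rho_0/\hat\rho\}$ and vanish in a fixed ball around the origin. By Lemma~\ref{trunk},
\begin{equation}\label{We}
\Delta W_\eps=(|y|^{-N}+o(1))W_\eps^q\qquad\text{locally uniformly for }y\ne0 .
\end{equation}
Indeed, the self-interaction and the other components only contribute to the $o(1)$ term. By elliptic estimates and \eqref{tp}, every sequence has a subsequence which converges locally uniformly to a solution $W$ of \eqref{W}.

The difference of two solutions of \eqref{W} is subharmonic where it is positive, and it tends to zero at infinity. So $W$ is unique, and hence radial. Being subharmonic, it is nondecreasing in $|y|$. Its zero set is therefore a closed ball $\overline{B_{R_N}}$.

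On compact subsets of $\{|y|>R_N\}$ we get $W_\eps>0$ for small $\eps$. By \eqref{tp}, positivity extends up to $|y|=\rho_0/\hat\rho$. On compact subsets of $\{0<|y|<R_N\}$ we have $W_\eps\to0$ uniformly, so \eqref{We} and Lemma~\ref{dead} give $W_\eps=0$ there. Finally, $C_N^{r+q-1}=Nn$ and \eqref{b} give $R_N\hat\rho=(R_{il}+o(1))\eps^{1/n}$.
\end{proof}

\appendix
\section{The cooperative case}

The following comparison argument is of a standard type in the study of proportionality of components; see, for instance, \cite{MSS}.

\begin{proof}[Proof of Proposition~\ref{prop4}]
Write $\beta=\beta_{12}$. Both components are continuous and, by the strong maximum principle, positive. Let $z=u_2/u_1$. Since $q<1$, there is $z_*>0$, depending only on $N,\mu_1,\mu_2,\beta$, such that
\[
F(z):=\beta z^q+\mu_2z^p-\mu_1z-\beta z^{r+1}>0\qquad\text{for }0<z<z_* .
\]
Put $\zeta=(z_*-z)_+$. On $\{z<z_*\}$ we have $u_1|\nabla z|\le|\nabla u_2|+z_*|\nabla u_1|$, so $u_1\zeta$ and $u_2\zeta$ belong to $H_0^1(\Omega_\eps)$. Test the second equation with $u_1\zeta$ and the first with $u_2\zeta$, and subtract:
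\[
-\int_{\{z<z_*\}}u_1^2|\nabla z|^2=\int u_1^{p+1}F(z)\,\zeta .
\]
The right-hand side is positive unless $\zeta\equiv0$. Hence $u_2\ge z_*u_1$. Exchanging the components gives the other inequality.

In a separated family, the $L^{2^*}$ norm of $u_2$ on a small fixed ball around $a_1$ tends to zero, while that of $u_1$ does not. This is incompatible with $u_2\ge z_*u_1$.
\end{proof}

\end{document}
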